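# Nonparametric analysis of household epidemics when only symptom onsets are observed

Claude

*Autonomous unpublished manuscript*

**Abstract.** The timing of transmission is defined by infection times, but household studies record symptom onsets. This paper shows that the onsets alone identify the generation interval distribution when its tail is sub-Gaussian. The incubation period distribution is unknown, no infector is observed, and the timing of infectiousness may depend arbitrarily on the incubation period. Total infectiousness must be bounded and independent of the incubation period. Households of three suffice when the primary case is known, and households of four when it is not. For bounded natural histories, a linear program estimates every moment and every value of the Laplace transform at the root-$n$ rate with no smoothness conditions, and a corrected estimator is asymptotically normal. In an SEIR model with independent bounded periods, onsets also identify the contact interval cumulative hazard and the latent and infectious period distributions. Identification fails for pairs and can fail under exponential tails. In an appendix, we prove the Lipschitz stability theorem for Volterra equations on which the rates depend.

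## 1 Introduction

The time scale of transmission determines what the growth rate of an epidemic implies about its reproduction number (Wallinga and Lipsitch, 2007). This time scale is described by the *generation interval*, which runs from one infection to the next. Infections are rarely seen. What is recorded is the onset of symptoms, which follows infection by a random *incubation period*. Intervals between onsets have a different distribution from generation intervals, and substituting one for the other causes bias (Britton and Scalia Tomba, 2019). In a household, the infectors are also unknown, and competition among them shortens the intervals that are realized (Kenah et al., 2008).

Kenah (2013) handled unknown and competing infectors by a nonparametric survival analysis of *contact intervals*. His estimator and its extension to regression (Kenah, 2015) take the times of infection, onset of infectiousness and recovery as data. He listed this among the main limitations of the method, and his analysis of influenza had to treat the incubation, latent and infectious periods as known constants.

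Methods designed for onset data use parametric families, outside information about infection times, or both. Klinkenberg and Nishiura (2011), Ganyani et al. (2020) and Hart et al. (2022) combined parametric models with separate information on the incubation period. The answer depends on how infectiousness is assumed to be linked to symptoms (Lehtinen et al., 2021). Later generations of cases were used in parametric models by te Beest et al. (2013) and Vink et al. (2014). The closest theory we know is that of Kreiss and Van Keilegom (2022), who proved the consistency of a sieve estimator. They require known transmission pairs, an exposure window with a known law for the first infection, and independence of the generation interval and the incubation period.

This paper removes all three requirements and obtains root-$n$ inference. The rest of Section 1 specifies the model. Section 2 derives a renewal equation for onset times and uses it to identify the generation interval distribution (Theorem 1). It then identifies the components of the SEIR model (Theorem 2) and constructs estimators and confidence intervals (Theorems 3 and 4). Section 3 gives examples in which identification fails, and Section 4 discusses limitations. Appendices A and B contain two longer proofs.

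### 1.1 Household epidemic model

A household has $k$ members. A nonempty random set of *primary cases* is infected at time 0, and nobody else is infected from outside. This set is independent of the variables below, and it has exactly one member with probability $\pi>0$.

Member $i$ has an incubation period $\delta_i\in[0,\infty)$ and an *infectiousness profile* $S_i$, which is a random survival function. The pairs $(\delta_i,S_i)$ are independent and identically distributed. Given these pairs, the *contact ages* $X_{ij}\in(0,\infty]$, $j\ne i$, are independent, and $X_{ij}$ has survival function $S_i$.

If $i$ is infected at time $t_i$, then $i$ makes infectious contact with $j$ at time $t_i+X_{ij}$. Thus $t_j$ is the smallest sum of contact ages along a path from a primary case to $j$, and a path that attains it is a *chain of transmission*. If $t_j<\infty$, then $j$ is a *case*, with symptom onset at $s_j=t_j+\delta_j$. We call $\delta_i$ and $(X_{ij})_{j\ne i}$ the *variables of $i$*.

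Let $f$ be the law of $\delta_i$. Let $F$ be the law of $X_{ij}$ restricted to $(0,\infty)$, and suppose that its mass $p$ is positive. Then $p$ is the household infectious contact probability, and $G=F/p$ is the generation interval distribution in the absence of competing infectors. Write $q_i=\lim_{x\to\infty}S_i(x)$ for the probability of escaping contact from $i$. We assume throughout Section 2 that

- **(A1)** $q_i\ge q_0$ almost surely for some $q_0>0$;
- **(A2)** $q_i$ is independent of $\delta_i$.

These conditions concern only the total amount of infectiousness. Its timing may depend on $\delta_i$ in any way.

The SEIR model of Kenah (2013) has latent periods $\varepsilon_i$, infectious periods $\iota_i$ and independent contact intervals $\tau_{ij}$ with cumulative hazard $\Lambda$. It is the special case
$$X_{ij}=\varepsilon_i+\tau_{ij}\ \text{ if }\tau_{ij}\le\iota_i,\qquad X_{ij}=\infty\ \text{ otherwise}.\tag{1}$$
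It satisfies (A1) and (A2) if $\Lambda(\iota_i)$ is bounded and $\iota_i$ is independent of $\delta_i$.

### 1.2 Observed data

We observe $n$ independent, identically distributed households, each until its outbreak ends. The time origin in each household is unknown, so only differences between onsets are available. We consider two designs.

- **Design U:** $k\ge4$, and we observe the unlabelled onset times. The number and identity of the primary cases are unknown.
- **Design P:** $k\ge3$, there is one primary case, and we know which onset belongs to it.

For a finite measure $\mu$ on $\mathbb R$, we write $\bar\mu(y)=\mu(y,\infty)$ and $\mathcal M\mu(w)=\int e^{wy}\mu(dy)$. Convolution is denoted by $*$.

## 2 Methods

The largest differences between onsets come from the longest chains of transmission. Adding a link to such a chain adds one contact age and replaces one incubation period by another with the same distribution. We first turn this observation into a renewal equation with a controlled error. We then solve the equation, first exactly and then from a sample.

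### 2.1 A renewal equation for differences between onsets

In design U, every ordered pair $(j,i)$ of distinct cases is called *admissible*. In design P, we also require $j$ to be the primary case. For household $h$, let $Q^{(h)}$ be the measure with a unit mass at $s_i-s_j$ for each admissible pair. If the household has $Z$ cases, let
$$K^{(h)}=(k-Z)\,Q^{(h)}.$$
Thus $K^{(h)}$ counts the triples $(j,i,l)$ in which $(j,i)$ is admissible and $l$ escapes infection. Both measures are observed. Let $Q$ and $K$ be their expectations, and put
$$H=F/(1-p).$$
The mass of $H$ is $p/(1-p)$, so $H$ determines $p$, $F$ and $G$.

**Lemma 1.** *In either design, there is a constant $\kappa$, depending only on $k$ and on positive lower bounds for $q_0$, $p$ and $\pi$, such that*
$$\big|\bar Q(y)-\overline{K*H}(y)\big|\le\kappa\bar K(y)\qquad\text{for all }y.\tag{2}$$

*Proof.* We isolate parts of $Q$ and $K$ that satisfy the equation exactly, and then bound the rest.

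*Step 1: the last link.* For distinct $i$ and $l$, let $t'$ denote the infection times obtained after deleting all contacts made by $i$ and $l$. These times are independent of the variables of $i$ and $l$. Define
$$B_{il}=\{t'_l=\infty,\ \text{ and }\ t'_v<t'_i<\infty\text{ for all }v\notin\{i,l\}\}.$$
On $B_{il}$ we have $t_v=t'_v$ for $v\ne l$ and $t_l=t'_i+X_{il}$. In particular, the events $B_{il}$ are disjoint for fixed $l$.

Let $\mu$ be the sum, over distinct $j,i,l$, of the law of $t'_i-t'_j-\delta_j$ restricted to $B_{il}$. In design P, restrict it also to the event that $j$ is the primary case.

Let $Q_0$ be the part of $Q$ due to pairs $(j,l)$ for which $B_{il}\cap\{X_{il}<\infty\}$ occurs for some $i\notin\{j,l\}$. Let $K_0$ be the part of $K$ due to triples $(j,i,l)$ for which $B_{il}\cap\{X_{il}=\infty\}$ occurs. By independence, $Q_0=\mu*F*f$. By (A2), the law of $\delta_i$ restricted to $\{X_{il}=\infty\}$ is $(1-p)f$, so $K_0=(1-p)\,\mu*f$. Therefore
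$$Q_0=K_0*H.\tag{3}$$

*Step 2: all other terms come from short paths.* A *witness* for a pair $(j,l)$ of distinct cases is a sequence $v_0,\dots,v_r=l$ of distinct members, with $r\ge0$, such that

- each $X_{v_{m-1}v_m}$ is finite;
- $t_{v_0}\le t_j$;
- $j\notin\{v_1,\dots,v_r\}$.

Its *size* is the number of members of $\{j,v_0,\dots,v_r\}$. For any witness,
$$s_l-s_j\le\sum_{m=1}^rX_{v_{m-1}v_m}+\delta_l-\delta_j.\tag{4}$$
A witness is always obtained by taking a chain of transmission to $l$ and starting it at its last member infected no later than $j$. We call this a canonical witness. In design P, it starts at $j$ whenever $(j,l)$ is admissible.

Suppose that an admissible pair $(j,l)$ has no witness of size less than $k$. A canonical witness then has size $k$. It has $r=k-1$ if $v_0=j$ and $r=k-2$ otherwise, so $r\ge2$ in both designs. Hence $i=v_{r-1}$ differs from $j$ and is infected strictly after everyone except $l$. If a member other than $i$ had a finite contact age to $l$, there would be a witness omitting $i$. So $B_{il}$ occurs, and the pair is counted in $Q_0$.

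Similarly, suppose that $(j,i,l)$ is counted in $K$ and $(j,i)$ has no witness of size less than $k-1$. A canonical witness, together with $j$, then contains everyone except $l$, and it has $r\ge1$. So $i$ is strictly the last of these members to be infected. Since $l$ escapes, $B_{il}$ occurs and the triple is counted in $K_0$.

*Step 3: short paths are dominated by $K$.* Let $\nu$ be the law of $X_{ij}-\delta_i$ restricted to $\{X_{ij}<\infty\}$, and put $N_r=\nu*F^{*(r-1)}*f$.

Fix $j$ and a sequence $v_0,\dots,v_r$. On the event that its contact ages are finite, the right side of (4) has law $N_r$ if $v_0=j$. Otherwise it has law $\check f*F^{*r}*f$, where $\check f$ is the law of $-\delta_j$. By (A2) and the positivity of contact ages, the upper tail of $\nu$ dominates that of $p\check f$. In both cases, a potential witness of size $m$ therefore contributes at most $\bar N_{m-1}(y)/p$ to the tail at $y$. Summing over potential witnesses, Step 2 gives
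$$0\le\bar Q-\bar Q_0\le C\sum_{r=1}^{k-2}\bar N_r,\qquad 0\le\bar K-\bar K_0\le C\sum_{r=1}^{k-3}\bar N_r,$$
where $C$ depends only on $k$ and a lower bound for $p$. Convolve the second inequality with $H$. Since $N_r*H\le N_{r+1}/q_0$, equation (3) gives
$$\big|\bar Q-\overline{K*H}\big|\le\frac{C}{q_0}\sum_{r=1}^{k-2}\bar N_r.$$

Finally, let $1\le r\le k-2$. Given a single primary case $v_0$, choose a path $v_0,\dots,v_r$. Condition on all pairs $(\delta_i,S_i)$ and on finite contact ages along the path. With probability at least $q_0^{k^2}$, all other contact ages are infinite. The cases are then exactly $v_0,\dots,v_r$, someone escapes, and (4) is an equality for $(v_0,v_r)$. Hence $K\ge\pi q_0^{k^2}N_r$, which proves (2). ∎

### 2.2 Identification of the generation interval distribution

Inequality (2) determines the moment generating function of $H$ up to a bounded error. When the tail of $H$ is light, this is enough to determine $H$, even if some cases go unreported.

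**Theorem 1.** *Consider the models satisfying (A1), (A2) and $\int e^{\gamma x^2}F(dx)<\infty$ for some $\gamma>0$. In design U, suppose also that $\mathbb E\,e^{w\delta_i}<\infty$ for all $w$. In design P, no condition on $f$ is needed. Within this class, the law of the data determines $F$, and hence $p$ and $G$.*

*The same holds if each onset is recorded independently with an unknown probability $\rho\in(0,1]$, unrecorded cases being mistaken for uninfected members. (The primary case in design P is always recorded.) The probability $\rho$ is then identified as well.*

*Proof.* In design U, put $Q^\circ=Q$ and $K^\circ=K$. In design P, define $Q^\circ$ and $K^\circ$ like $Q$ and $K$, with $t_i-s_j$ in place of $s_i-s_j$.

In design P, $t_i-s_j$ does not involve the variables of $i$. The set of cases involves them only through $\{l:X_{il}<\infty\}$, which is independent of $\delta_i$ by (A2). Hence $Q=Q^\circ*f$ and $K=K^\circ*f$. The proof of Lemma 1, with the final incubation period omitted, shows that (2) holds for $Q^\circ$ and $K^\circ$.

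In both designs, a sum over possible chains of transmission shows that $\mathcal MQ^\circ(w)$ and $\mathcal MK^\circ(w)$ are finite for $w\ge0$. They are therefore analytic for $\operatorname{Re}w>0$ and continuous for $\operatorname{Re}w\ge0$. Integrating (2) against $we^{wy}\,dy$ gives
$$\left|\frac{\mathcal MQ^\circ(w)}{\mathcal MK^\circ(w)}-\mathcal MH(w)\right|\le\kappa\qquad(w>0).\tag{5}$$

Given that two particular cases are recorded, the expected number of apparently uninfected members is $(1-\rho)(k-2)+\rho(k-Z)$. So the recorded versions of $Q$ and $K$ are a common positive multiple of $Q$ and $(1-\rho)(k-2)Q+\rho K$. On a segment of the imaginary axis around 0, the ratio of their transforms is
$$(1-\rho)(k-2)+\rho\,\frac{\mathcal MK^\circ(w)}{\mathcal MQ^\circ(w)}.\tag{6}$$
An analytic function on the half-plane that vanishes continuously on a boundary segment is zero. Applying this after clearing denominators, two models with the same data have the same function (6) for all $w>0$. Since $\mathcal MH(w)\to\infty$, (5) shows that (6) tends to $(1-\rho)(k-2)$ as $w\to\infty$. Thus the two models have the same $\rho$ and the same ratio in (5).

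Let $H$ and $H'$ belong to these two models, and put $D=\mathcal MH-\mathcal MH'$. This function is entire. It is bounded on the left half-plane and, by (5), on the positive real axis. The tail condition gives $|D(x+\mathrm iy)|\le Ce^{cx^2}$. Take $C$ large enough to serve in all three bounds.

We finish with the Phragmén–Lindelöf argument familiar from Hardy's uncertainty principle. For $\eta>0$, the function $D(w)e^{\mathrm i\eta w^2}$ has modulus $|D(w)|e^{-2\eta xy}$ at $w=x+\mathrm iy$. This is at most $C$ on the positive real axis and on the part of the first quadrant where $cx\le2\eta y$. The rest of the quadrant is a sector of opening less than $\pi/2$, and the function has order at most 2, so the same bound holds there.

Letting $\eta\downarrow0$ and using conjugate symmetry, $D$ is bounded and hence constant. It tends to 0 as $w\to-\infty$, so $H=H'$. ∎

### 2.3 Identification of the contact interval distribution

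If the latent and infectious periods in (1) are constants $\varepsilon$ and $\iota$, then $\Lambda(\tau)=-\log\{1-F(0,\varepsilon+\tau]\}$ for $\tau\le\iota$. If they are random, $F$ mixes three unknown distributions. These can be separated when the periods are independent and bounded.

**Theorem 2.** *Consider model (1) with $k\ge3$, where $\delta_i$, $\varepsilon_i\ge0$ and $\iota_i>0$ are independent and bounded. Let $\iota^+$ be the essential supremum of $\iota_i$. Suppose that $\Lambda$ is finite, continuous and strictly increasing on $[0,\iota^+]$, with $\Lambda(0)=0$. Then the law of the unlabelled onset differences determines $\Lambda$ on $[0,\iota^+]$, the laws of $\varepsilon_i$ and $\iota_i$, and the law of $\delta_i$ up to translation.*

The translation is unavoidable, because adding a constant to every incubation period does not change the data.

*Proof.* *Step 1: the incubation period.* Let $L$ be the essential supremum of the finite contact ages, and let $[d^-,d^+]$ be the smallest interval carrying $f$. The range $R$ of the onset times is at most $R^+=(k-1)L+d^+-d^-$.

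Let $0<\eta<L/2$. If $s_l-s_j>R^+-\eta$, then $t_l-t_j>(k-2)L$. Every simple path of finite contact ages to $l$, from $j$ or from a primary case, must then have $k-1$ links. Thus $R>R^+-\eta$ exactly when the members can be ordered as $v_0,\dots,v_{k-1}$ so that

- $v_0$ is the only primary case;
- each $X_{v_{m-1}v_m}$ is finite, and $X_{v_mv_{m'}}=\infty$ for $m'>m+1$;
- $\sum_mX_{v_{m-1}v_m}+\delta_{v_{k-1}}-\delta_{v_0}>R^+-\eta$.

The ordering is unique, and the event has positive probability. In particular, $R^+$ is identified. For a given ordering, the event does not involve the incubation periods of the $k-2$ intermediate members. It forces each link to exceed $L-\eta$, and it puts $\delta_{v_0}$ and $\delta_{v_{k-1}}$ within $\eta$ of $d^-$ and $d^+$. So $v_0$ has the first onset and $v_{k-1}$ the last.

Measure the intermediate onsets from the first onset and add them. Conditionally on $R>R^+-\eta$, this sum converges in law, as $\eta\downarrow0$, to a constant plus $k-2$ independent incubation periods. Taking a root of its moment generating function identifies $f$ up to translation.

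*Step 2: the infection times.* Condition on the number of cases and list the cases in random order. The vector of onset differences is the vector of infection time differences plus independent noise. The characteristic function of the noise is now known. It is analytic, and hence nonzero on a dense set, so we can divide by it. The earliest infection occurs at time 0, so the law of the ordered infection times is identified. From now on, we condition on exactly one of them being 0.

*Step 3: competition.* Let $T_1\le T_2$ be the times of the first two secondary infections. Let $X_{(1)}\le X_{(2)}$ be the two smallest contact ages of the primary case. Finite ties have probability zero. Put $U(y)=\mathbb E\,S_i(y)^{k-2}$, which is bounded away from zero. For $x\le y$,
$$\Pr(T_1\in dx,\,T_2>y)=\Pr(X_{(1)}\in dx,\,X_{(2)}>y)\,U(y-x).\tag{7}$$
Also, $\Pr(T_1>y)=\mathbb E\,S_i(y)^{k-1}$, so $\Pr(X_{(1)}\le y<X_{(2)})=(k-1)\{U(y)-\Pr(T_1>y)\}$. Therefore
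$$U(y)=\Pr(T_1>y)+\frac1{k-1}\int_{(0,y]}\frac{\Pr(T_1\in dx,\,T_2>y)}{U(y-x)}.$$
Let $\Delta$ be the difference of two solutions that are bounded and bounded away from zero. For $w>0$,
$$\sup_ye^{-wy}|\Delta(y)|\le C\,\mathbb E\,e^{-wT_1}\,\sup_ye^{-wy}|\Delta(y)|.$$
Taking $w$ large gives $\Delta=0$. So $U$ is identified, and (7) identifies the law of $(X_{(1)},X_{(2)})$.

*Step 4: the remaining components.* Write $X_{(m)}=\varepsilon+Y_m$, where the latent period $\varepsilon$ is independent of $(Y_1,Y_2)$. The finite values of $X_{(2)}-X_{(1)}=Y_2-Y_1$ have essential supremum $\iota^+$. The event that this gap is finite and exceeds $\iota^+-\eta$ is independent of $\varepsilon$ and forces $Y_1<\eta$. Conditionally on it, $X_{(1)}$ converges in law to $\varepsilon$ as $\eta\downarrow0$. This identifies the law of $\varepsilon$. Deconvolution then identifies the law of $Y_1$ and the law of $(Y_1,Y_2)$ on $\{Y_2<\infty\}$.

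Let $W=1-e^{-\Lambda}$. For $0<x\le y<\iota^+$, independence of the contact intervals gives
$$\Pr(Y_1\le x,\ y<Y_2<\infty)=W(x)\,c(y),\qquad c(y)>0.$$
So $W$ is identified up to a constant factor. Finally,
$$\Pr(Y_1\in dx)=(k-1)\{1-W(x)\}^{k-2}\Pr(\iota_i\ge x)\,W(dx).$$
This gives $\Pr(Y_1\le x)/W(x)\to k-1$ as $x\downarrow0$, which fixes the factor. It then gives $\Pr(\iota_i\ge x)$ on a dense subset of $[0,\iota^+]$. ∎

### 2.4 Estimation and confidence intervals

We return to the general model, with all onsets recorded. Let $\mathcal H$ be the set of nonnegative measures on $[a,b]$ with mass at most $c$, where $0<a<b$ and $c$ are given. We assume that $H\in\mathcal H$. None of these bounds needs to be sharp.

Let $Q_n$ and $K_n$ be the averages of $Q^{(h)}$ and $K^{(h)}$ over the sample. Let $M_n$ be the largest point of the support of $K_n$, or $-\infty$ if $K_n=0$. For $H'\in\mathcal H$, define
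$$d_n(H')=\sup_{y\ge M_n}\big|\bar Q_n(y)-\overline{K_n*H'}(y)\big|.$$
Our estimator $\hat H$ is a measurable minimizer of $d_n$ over $\mathcal H$. By monotonicity, the supremum involves only values and left limits at finitely many points. Each is the integral of a step function against $H'$, so $\hat H$ solves a finite linear program. Our confidence set is
$$\mathcal C_n=\Big\{H'\in\mathcal H:\ d_n(H')\le k^3(1+c)\sqrt{n^{-1}\log(4k^3/\alpha)}\Big\}.$$

If the incubation period is bounded, the support of $K$ has a finite supremum $M$, and (2) becomes
$$\bar Q(y)=\overline{K*H}(y)\qquad(y\ge M).\tag{8}$$
This is a Volterra equation of the first kind. Its solution is unique by the convolution theorem of Titchmarsh (1926), but it can be severely ill-posed. The next theorem, proved in Appendix A, shows that entire functionals of the solution are nevertheless Lipschitz in the data, whatever the kernel. From now on, $\psi$ is an entire function that is real on $\mathbb R$, and
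$$(\mathcal K\varphi)(x)=\int\varphi(y)\,\bar K(y-x)\,dy.$$

**Theorem 3.** *Let $K$ be any nonzero finite positive measure on $\mathbb R$ whose support has supremum $M<\infty$, and let $0<a<b$. For every $\psi$, there is a $\varphi\in C_c^\infty(\mathbb R)$, vanishing on $(-\infty,M]$, such that $\mathcal K\varphi=\psi$ on $[a,b]$. Consequently, every finite signed measure $\Delta$ on $[a,b]$ satisfies*
$$\Big|\int\psi\,d\Delta\Big|=\Big|\int\varphi(y)\,\overline{K*\Delta}(y)\,dy\Big|\le\|\varphi\|_1\sup_{y\ge M}\big|\overline{K*\Delta}(y)\big|.\tag{9}$$

To estimate $\theta=\int\psi\,dH$, we correct the plug-in estimator using a minimum-norm solution of this adjoint equation. The device comes from instrumental variable regression (see Bennett et al., 2022), where solvability of the adjoint equation is an assumption. Here Theorem 3 supplies it.

Define $\mathcal K_n$ like $\mathcal K$, with $K_n$ in place of $K$. Consider the functions $\varphi\in L^2$ that vanish below $M_n$ and satisfy $|\mathcal K_n\varphi-\psi|\le n^{-1/3}$ on $[a,b]$. Let $\hat\varphi$ be the one of smallest norm, with $\hat\varphi=0$ if there is none or if $K_n=0$. Put
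$$\hat\xi_h=\int\hat\varphi(y)\Big\{\overline{Q^{(h)}}(y)-\overline{K^{(h)}*\hat H}(y)\Big\}dy,$$
$$\hat\theta=\int\psi\,d\hat H+\frac1n\sum_{h=1}^n\hat\xi_h,\qquad\hat\sigma^2=\frac1n\sum_{h=1}^n\hat\xi_h^2.$$

**Theorem 4.** *Assume (A1), (A2) and $H\in\mathcal H$, in either design.*

*(a) If $n\ge12\kappa^2\log(2/\alpha)$, then $\Pr(H\in\mathcal C_n)\ge1-\alpha$.*

*(b) If the incubation period is bounded, then $\hat H\to H$ weakly in probability and, for every $\psi$,*
$$\sup_{H'\in\mathcal C_n\cup\{\hat H\}}\Big|\int\psi\,dH'-\theta\Big|=O_P(n^{-1/2}).$$

*(c) Under the same condition, there are bounded, independent and identically distributed variables $\xi_h$ with mean zero such that*
$$\sqrt n(\hat\theta-\theta)=n^{-1/2}\sum_{h=1}^n\xi_h+o_P(1).$$
*Thus $\sqrt n(\hat\theta-\theta)\to N(0,\sigma^2)$ in law, where $\sigma^2=\mathbb E\,\xi_1^2$. Moreover, $\hat\sigma^2\to\sigma^2$ in probability.*

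*Proof.* (a) Let $E_n=\|\bar Q_n-\bar Q\|_\infty+c\|\bar K_n-\bar K\|_\infty$. By Lemma 1,
$$d_n(H)\le E_n+\kappa\bar K(M_n).\tag{10}$$
Together, $\bar Q_n$ and $\bar K_n$ are made up of at most $k^3$ empirical tail functions, one for each labelled pair or triple. Each has uniform error greater than $t$ with probability at most $2e^{-2nt^2}$ (Massart, 1990). So, with probability at least $1-\alpha/2$,
$$E_n\le k^3(1+c)\sqrt{(2n)^{-1}\log(4k^3/\alpha)}.$$

Let $V(y)$ be the probability that $K^{(1)}$ has mass above $y$. Then $\bar K\le k^3V$. Since $M_n$ is the maximum of $n$ independent variables with tail function $V$, we have $\Pr\{V(M_n)>t\}\le e^{-nt}$. So $\bar K(M_n)\le k^3n^{-1}\log(2/\alpha)$ with probability at least $1-\alpha/2$. Substituting both bounds into (10) proves (a), because $2^{-1/2}+12^{-1/2}<1$.

(b) The same bounds show that $E_n$ and $d_n(\hat H)\le d_n(H)$ are $O_P(n^{-1/2})$. Since $M_n\le M$, equation (8) gives
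$$\sup_{y\ge M}\big|\overline{K*(H'-H)}(y)\big|\le d_n(H')+E_n\qquad(H'\in\mathcal H).$$
The rate follows from (9). Taking $\psi$ to be a polynomial and using the Weierstrass theorem gives weak convergence.

(c) By Theorem 3, the equation $\mathcal K\varphi=\psi$ on $[a,b]$ has solutions in $L^2$ that vanish below $M$. They form a closed convex set. Let $\varphi_0$ be its element of smallest norm. It vanishes above $M+b$, because values there do not affect the equation. The same is true of $\hat\varphi$.

Almost surely, $M_n\to M$ and $\|\bar K_n-\bar K\|_\infty=o(n^{-1/3})$. So $\varphi_0$ eventually satisfies the constraints defining $\hat\varphi$, and then $\|\hat\varphi\|_2\le\|\varphi_0\|_2$. Every weak limit point of $\hat\varphi$ vanishes below $M$, solves the equation and has norm at most $\|\varphi_0\|_2$. It therefore equals $\varphi_0$. The norm bound upgrades weak convergence to convergence in $L^2$. The supports are bounded, so $\hat\varphi\to\varphi_0$ in $L^1$ as well.

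The functions $x\mapsto\int\varphi_0(y)g(y-x)\,dy$ with $|g|\le1$ are uniformly bounded and equicontinuous, because translation is continuous in $L^1$. By (b),
$$\sup_{|g|\le1}\Big|\iint\varphi_0(y)g(y-x)\,dy\,(\hat H-H)(dx)\Big|=o_P(1).\tag{11}$$

Define $\xi_h$ like $\hat\xi_h$, with $\varphi_0$ and $H$ in place of $\hat\varphi$ and $\hat H$. These variables are bounded, and they have mean zero by (8). Since $\psi=\mathcal K\varphi_0$ on $[a,b]$,
$$\hat\theta-\theta-\frac1n\sum_h\xi_h=\int(\hat\varphi-\varphi_0)\big(\bar Q_n-\overline{K_n*\hat H}\big)\,dy-\int(\mathcal K_n-\mathcal K)\varphi_0\,d(\hat H-H).$$
The first term is at most $\|\hat\varphi-\varphi_0\|_1\,d_n(\hat H)=o_P(n^{-1/2})$ in absolute value. By (11), the second is $\|\bar K_n-\bar K\|_\infty\,o_P(1)=o_P(n^{-1/2})$. Finally, (11) and the convergence of $\hat\varphi$ give $\max_{h\le n}|\hat\xi_h-\xi_h|=o_P(1)$, so $\hat\sigma^2\to\sigma^2$ in probability. ∎

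The expansions in (c) hold jointly for any finite set of functions $\psi$, and $\int\psi\,dG=\int\psi\,dH/\int dH$. The delta method therefore gives asymptotically normal estimators of $p$, of every moment of $G$, and of the Lotka–Euler reproduction number $1/\int e^{-rx}G(dx)$ at a given growth rate $r$. If contact ages are whole numbers of days, as in a chain-binomial model, polynomial interpolation gives the same conclusion for every probability $G\{x\}$.

## 3 Examples in which identification fails

The restrictions on household size, escape probabilities and tails cannot simply be dropped.

**Proposition 1.** *In each of the following settings, there are two models with one known primary case and bounded incubation periods that satisfy (A2), give the same law for the data, and have different $F$.*

*(a) $k=2$, (A1) holds, and the finite contact ages are bounded.*

*(b) $k$ is arbitrary, the contact ages are bounded, and $q_i=0$.*

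*(c) $k=3$, (A1) holds, and $\int e^{\gamma x}F(dx)<\infty$ for any one prescribed $\gamma>0$.*

*Proof.* Let $U_i$ and $U_{ij}$ be independent and uniform on $[0,1]$. Let each contact age be finite independently with probability $p$. In the first model, $\delta_i=U_i$ and finite contact ages equal 4. In the second, $\delta_i=0$ and a finite $X_{ij}$ equals $4+U_{ij}-U_i$. The onsets of the members infected by the primary case, measured from its onset, have the same joint law in the two models.

For (a), take $p<1$. For (b), take $p=1$. All contact ages then lie in $[3,5]$, so the primary case infects everyone. Part (c) is proved in Appendix B. ∎

## 4 Discussion

The results above have several limitations.

1. The information used comes from long chains of transmission, which are rare. The coverage in Theorem 4(a) is uniform over models with a common $\kappa$, but the rates in (b) and (c) hold for a fixed model. Their constants may be large, and we have not studied performance in samples of realistic size.
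2. We exclude infections from outside the household after time 0. A late importation resembles a long chain, so this assumption matters.
3. Assumption (A2) excludes diseases in which the incubation period predicts total infectiousness. We do not know whether it can be removed.
4. Tails between exponential and Gaussian are covered by neither Theorem 1 nor Proposition 1.
5. Household members are exchangeable, and Theorem 2 gives identification without a rate.

Within these limits, the generation interval distribution can be learned from symptom onsets without an external estimate of the incubation period and without a model linking the timing of infectiousness to symptoms. Proposition 1 shows that no number of isolated pairs can do this. Studies of the timing of transmission therefore have reason to follow whole households to the end of their outbreaks and to record the members who escape infection.

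## Appendix A: Stable inversion of a Volterra equation with an arbitrary kernel

In this appendix, we prove Theorem 3. The main task is to find a convolution multiple of the reflected kernel that is nonzero on $[0,a]$ and vanishes on $[a,b]$. This resembles the multiplier problem of Beurling and Malliavin (1962), and our energy estimate follows ideas of theirs and of Koosis (1979). The use of Hörmander's theorem in such problems is credited to Bourgain by Cohen (2023).

Let $\Pi=\{\operatorname{Re}w>0\}$ and $x_-=\max(-x,0)$. Let $\lambda$ be area measure on $\mathbb C$ weighted by $(1+|w|^2)^{-3}$. Besides classical potential theory and the Paley–Wiener theorem, we use four published results.

- **Poletsky (1991).** Let $U$ be continuous and real on $\mathbb C$. Let $v(w)$ be the infimum of the mean of $U\circ P$ on the unit circle over polynomials $P$ with $P(0)=w$. Then $v\le U$, and $v$ is subharmonic or identically $-\infty$.
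- **Hörmander (1990, Theorems 4.4.4 and 4.4.5).** If $v$ is subharmonic on $\mathbb C$ and $v(0)>-\infty$, there is an entire $h$ with $h(0)=1$ and $\int|h|^2e^{-v}d\lambda<\infty$.
- **Skoda (1972, Théorème 1, in one variable with $\alpha=2$).** Let $g_1,g_2,h$ be analytic on $\Pi$, and put $N=|g_1|^2+|g_2|^2$. If $\int_\Pi|h|^2N^{-3}d\lambda<\infty$, then $h=g_1h_1+g_2h_2$ for analytic $h_1,h_2$ with $\int_\Pi(|h_1|^2+|h_2|^2)N^{-2}d\lambda<\infty$.
- **Malgrange (1956).** If $T\in C_c^\infty(\mathbb R)$ is nonzero and $\psi$ is entire, there is an entire $\chi$ with $T*\chi=\psi$.

**Lemma 2.** *Let $u$ be continuous on $\mathbb C$, zero outside $\Pi$ and superharmonic on $\Pi$. Suppose that $0\le u(w)\le b\operatorname{Re}w$ on $\Pi$ and that $u(x)/x\to0$ as $x\to+\infty$. For every $\epsilon>0$, there is a subharmonic $v$ on $\mathbb C$ with $v(0)>-\infty$ and $v(w)\le\epsilon(\operatorname{Re}w)_--u(w)$.*

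*Proof.* Let $P$ be a nonconstant polynomial with $P(0)=0$. Let $\sigma$ be the image under $P$ of the uniform distribution on the unit circle, and put $A=\int|\operatorname{Re}w|\,d\sigma$. Since $\int w\,d\sigma=0$, the positive and negative parts of $\operatorname{Re}w$ both have integral $A/2$. By Poletsky's theorem, it suffices to prove that
$$\int u\,d\sigma\le C+\epsilon A/2,\tag{12}$$
with $C$ independent of $P$.

*Step 1: $u$ is a Green potential.* The Green function $\Gamma(w,z)=\log|(w+\bar z)/(w-z)|$ of $\Pi$ satisfies
$$\frac{2\operatorname{Re}w\operatorname{Re}z}{|w+\bar z|^2}\le\Gamma(w,z)\le\frac{2\operatorname{Re}w\operatorname{Re}z}{|w-z|^2}.\tag{13}$$
The greatest harmonic minorant of $u$ on $\Pi$ is nonnegative and vanishes on the boundary, so it is a multiple of $\operatorname{Re}w$. The multiple is zero because $u(x)/x\to0$. By the Riesz decomposition, $u=\Gamma m$ for a positive measure $m$ on $\Pi$, where $\Gamma m(w)=\int\Gamma(w,z)\,m(dz)$. Since $u(1)<\infty$, (13) gives $\int\operatorname{Re}z\,|1+z|^{-2}dm<\infty$.

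Write $m=m_0+m_1$, where $m_1$ is the restriction of $m$ to $|z|>R$. Choose $R$ so large that $\beta=\int\operatorname{Re}z\,|z|^{-2}dm_1$ satisfies $4(\sqrt{b\beta}+\beta)\le\epsilon/2$. The potential $\Gamma m_0$ is bounded: it is at most $2bR$ for $|w|\le2R$, and (13) bounds it for $|w|>2R$. By symmetry and the arithmetic–geometric mean inequality,
$$\iint\frac{\Gamma(w,z)}{|w||z|}\,dm_1\,dm_1\le\int\frac{\Gamma m_1(w)}{|w|^2}\,dm_1\le b\beta.\tag{14}$$

*Step 2: an energy bound for $\sigma$.* Let $\sigma_+$ be the restriction of $\sigma$ to $\Pi$. Let $\sigma^*\ge\sigma_+$ be the image of $\sigma$ under $w\mapsto|\operatorname{Re}w|+\mathrm i\operatorname{Im}w$. On the circle, $\operatorname{Re}P$ is a nonzero trigonometric polynomial. So $\sigma^*$ is carried by $\Pi$, and $\log\operatorname{Re}\zeta$ is $\sigma^*$-integrable. For $\zeta\in\Pi$, define
$$V(\zeta)=\int\{\log(\zeta+\bar\xi)-\log\zeta\}\,\sigma^*(d\xi),$$
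using principal logarithms. By subharmonicity, $\int\log|\zeta-z|\,\sigma(dz)\ge\log|\zeta|$. Hence
$$\operatorname{Re}V(\zeta)=\int\log|\zeta-z|\,\sigma(dz)-\log|\zeta|+\Gamma\sigma_+(\zeta)\ge\Gamma\sigma_+(\zeta)\ge0.\tag{15}$$
Also, $\zeta V(\zeta)\to\int\bar\xi\,d\sigma^*=A$ as $\zeta\to+\infty$. By the Herglotz representation, $V(\zeta)=\int(\zeta-\mathrm iy)^{-1}\varrho(dy)$ for a positive measure $\varrho$ on $\mathbb R$ of mass $A$.

For real $y$, we have $|\zeta|^2\le2y^2+2|\zeta-\mathrm iy|^2$ and $y^2=-\zeta^2+(\zeta-\mathrm iy)(\zeta+\mathrm iy)$. These give
$$|\zeta|^2\operatorname{Re}\frac1{\zeta-\mathrm iy}\le2\operatorname{Re}\frac{-\zeta^2}{\zeta-\mathrm iy}+4\operatorname{Re}\zeta.$$
Integrating with respect to $\varrho$ and $\sigma^*$,
$$\int|\zeta|^2\operatorname{Re}V\,d\sigma^*\le2J+4A^2,\qquad J=\operatorname{Re}\iint-\zeta^2\{\log(\zeta+\bar\xi)-\log\zeta\}\,d\sigma^*d\sigma^*.\tag{16}$$

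We claim that $J\le0$. First replace $\sigma^*$ in the definition of $J$ by any probability measure $\sigma'$ with compact support in $\Pi$. Put $\omega(t)=t^{-1}\int(1-e^{-t\zeta})\,\sigma'(d\zeta)$. This function is smooth on $[0,\infty)$, with $\omega=O(t^{-1})$ and $\omega'=O(t^{-2})$ at infinity. Frullani's integral gives
$$\log(\zeta+\bar\xi)-\log\zeta=\int_0^\infty e^{-t\zeta}(1-e^{-t\bar\xi})\,\frac{dt}t.$$
By Fubini's theorem and an integration by parts, the double integral in (16) has real part
$$\operatorname{Re}\int_0^\infty(t\omega)''\,\bar\omega\,dt=-\tfrac12|\omega(0)|^2-\int_0^\infty t|\omega'|^2dt\le0.$$
Now take $\sigma'$ to be the translate of $\sigma^*$ by $\eta>0$ and let $\eta\downarrow0$. The integrands are dominated by a multiple of $1+|\log\operatorname{Re}\zeta|$, so $J\le0$. By (15) and (16),
$$\iint|w||z|\,\Gamma(w,z)\,d\sigma_+d\sigma_+\le\int|w|^2\,\Gamma\sigma_+\,d\sigma_+\le4A^2.\tag{17}$$

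*Step 3: combining the bounds.* The Green kernel is positive definite. By the Cauchy–Schwarz inequality, (14) and (17),
$$\iint\frac{|w|}{|z|}\,\Gamma(w,z)\,\sigma_+(dw)\,m_1(dz)\le2A\sqrt{b\beta}.$$
So the region $|w|\ge|z|/2$ contributes at most $4A\sqrt{b\beta}$ to $\int\Gamma m_1\,d\sigma_+$. Elsewhere, (13) gives $\Gamma(w,z)\le8\operatorname{Re}w\operatorname{Re}z/|z|^2$, and the contribution is at most $4A\beta$. Since $\Gamma m_0$ is bounded, (12) follows from the choice of $R$. ∎

*Proof of Theorem 3.* We may assume that $K$ has mass 1. Let $\mu$ be its image under $y\mapsto M-y$, and put $g(w)=\int e^{-wt}\mu(dt)$. Then $|g|\le1$ on $\Pi$. Since 0 is in the support of $\mu$, we have $x^{-1}\log g(x)\to0$ as $x\to+\infty$. Lemma 2 therefore applies to
$$u(w)=\min\{-\log|g(w)|,\ b\operatorname{Re}w\},$$
extended by zero outside $\Pi$. Take $\epsilon=a/4$, and let $v$ be the resulting subharmonic function.

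By Hörmander's theorem, there is an entire $h\not\equiv0$ with $\int|h|^2e^{-6v}d\lambda<\infty$. Since $v\le\epsilon(\operatorname{Re}w)_-$, the mean value inequality gives
$$|h(w)|\le C(1+|w|)^3e^{3\epsilon(\operatorname{Re}w)_-}.$$
On $\Pi$, the function $N=|g|^2+|e^{-bw}|^2$ satisfies $N\le2$ and $N^{-3}\le e^{6u}\le e^{-6v}$. By Skoda's theorem,
$$h=gh_1+e^{-bw}h_2\quad\text{on }\Pi,\tag{18}$$
with $h_1,h_2$ analytic and in $L^2(\Pi,\lambda)$. By the mean value inequality, they grow at most polynomially on $\operatorname{Re}w\ge1$.

Multiply (18) by the Laplace transform of a nonzero smooth function supported in $[0,\epsilon]$, and invert the Laplace transforms along $\operatorname{Re}w=1$. We obtain
$$T=\mu*T_1+T_2(\cdot-b),$$
where $T_1$ and $T_2$ are smooth and vanish on $(-\infty,0]$. By the Paley–Wiener theorem, $T$ is a nonzero smooth function supported in $[0,4\epsilon]=[0,a]$. In particular, $\mu*T_1=T$ on $(-\infty,b]$.

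By Malgrange's theorem, $T*\chi=\psi$ for some entire $\chi$. On $\mathbb R$, let $\chi_+=\chi\mathbf 1_{[0,\infty)}$ and $\Phi=T_1*\chi_+$. Then $\Phi$ is smooth and vanishes on $(-\infty,0]$. For $x\in[a,b]$,
$$(\mu*\Phi)(x)=(T*\chi_+)(x)=(T*\chi)(x)=\psi(x).$$
This identity is unchanged if we take the real part of $\Phi$ and cut it off smoothly to the right of $b$. Having done so, put $\varphi(y)=\Phi'(y-M)$. Then
$$(\mathcal K\varphi)(x)=\int\Phi(x+y-M)\,K(dy)=(\mu*\Phi)(x)=\psi(x)$$
on $[a,b]$. Equation (9) follows by Fubini's theorem. ∎

## Appendix B: Failure of identification under exponential tails

In this appendix, we prove Proposition 1(c). The primary case is labelled 0, the other members are 1 and 2, and all times are integers.

Put $m(x)=e^{-\gamma x}(1+x)^{-2}$ for $x\ge0$, and $m(\infty)=1$. Then $\sum_{z=0}^xm(z)m(x-z)\le Cm(x)$. Let $\mathcal B$ be the Banach space of arrays $\mu(x,y)$, indexed by $1\le x\le y\le\infty$ with $x<\infty$, with norm
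$$\|\mu\|=\sup_{x,y}\frac{|\mu(x,y)|}{m(x)\,m(y-x)}.$$
The *pair law* of two variables is the law of their ordered values, restricted to the event that at least one is finite.

*A cone of attainable laws.* Given a small nonnegative $\alpha\in\mathcal B$, choose a random profile as follows.

- With probability $\alpha(x,y)$, for $x<y<\infty$, it is uniform on $\{x,y,\infty\}$.
- With probability $\alpha(x,\infty)$, it is uniform on $\{x,\infty\}$.
- With probability $\alpha(x,x)$, it has mass $3/4$ at $x$ and $1/4$ at $\infty$.
- Otherwise, it has all its mass at $\infty$.

Then $q_i\ge1/4$. Let $\Sigma(x)$ be the sum of $\alpha$ over the pairs of distinct finite indices that contain $x$, so $|\Sigma(x)|\le C\|\alpha\|m(x)$. The pair law $\mu$ of two contact ages drawn from this profile is given by $\mu(x,y)=\frac29\alpha(x,y)$ for $x<y<\infty$ and
$$\mu(x,x)=\tfrac19\Sigma(x)+\tfrac14\alpha(x,\infty)+\tfrac9{16}\alpha(x,x),$$
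$$\mu(x,\infty)=\tfrac29\Sigma(x)+\tfrac12\alpha(x,\infty)+\tfrac38\alpha(x,x).$$
These equations define a bounded linear map of $\mathcal B$ with a bounded inverse. Let $\mathcal O$ be the image of the arrays for which $\alpha(x,y)/\{m(x)m(y-x)\}$ has a positive infimum. It is an open cone, and each of its sufficiently small elements is the pair law of a model with $q_i\ge1/4$.

*The first model.* Fix $\mu_0\in\mathcal O$. Let $\mu_1$ be obtained from $\mu_0$ by adding independent Bernoulli($\eta$) variables to the two coordinates and reordering. Unit shifts change the weights by bounded factors, so $\|\mu_1-\mu_0\|=O(\eta)$. Fix $\eta\in(0,1)$ so that $\mu_1\in\mathcal O$.

For small $\theta>0$, let $\delta_i$ be Bernoulli($\eta$) and let $X_{ij}=\delta_i+Y_{ij}$. Here the $Y_{ij}$ come from a profile that is independent of $\delta_i$ and has pair law $\theta\mu_0$.

If members 1 and 2 made no contacts, $(s_1-s_0,s_2-s_0)$ would have pair law $\theta\mu_1$. Given the incubation periods and the variables of member 0, contacts between 1 and 2 change the outcome with probability $O(\theta)$. When they do, the onset differences are $Y_{01}+\delta_1$ and $Y_{01}+\delta_1+Y_{12}+\delta_2$, or the same with 1 and 2 exchanged. The law of these, restricted to finite values, has norm $O(\theta^2)$. So the law of the data is $P_\theta=\theta\mu_1+O(\theta^2)$ in $\mathcal B$.

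*The second model.* Let $\delta_i=0$, and let the contact ages have pair law $\mu$. Their marginal law $F_\mu$ is linear in $\mu$, with $|F_\mu(x)|\le C\|\mu\|m(x)$. The law of the data is $\mu+\mathcal A(\mu)$, where $\mathcal A(\mu)(x,x)=0$ and, for $x<y$,
$$\mathcal A(\mu)(x,y)=\mathbf 1_{y<\infty}\,F_\mu(y-x)\sum_{y<y'\le\infty}\mu(x,y')-\mu(x,y)\sum_{z<y-x}F_\mu(z).$$
This is a bounded quadratic map on $\mathcal B$. For small $\theta$, the contraction principle solves $\mu+\mathcal A(\mu)=P_\theta$ with $\mu=\theta\mu_1+O(\theta^2)$, and this solution lies in $\mathcal O$. We thus have two models with the same data. Both satisfy (A1), (A2) and $\sum_xe^{\gamma x}F(x)<\infty$.

*The two models have different $F$.* In either model, split the event $\{s_2<\infty\}$ according to whether $X_{02}$ is finite. By (A2) and (3), and because $K_0=K$ when $k=3$,
$$\mathbb E[s_2-s_0;\ s_2<\infty]=\int x\,F(dx)+\tfrac12\int y\,(K*H)(dy)-D,$$
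where
$$D=\mathbb E\big[(X_{02}-X_{01}-X_{12})_+;\ X_{01},X_{02},X_{12}<\infty\big].$$
If the models had the same $F$, namely $\theta F_{\mu_1}$, they would have the same $D$.

The law of $X_{02}-X_{01}$ comes from $\theta\mu_0$ in the first model and from $\theta\mu_1+O(\theta^2)$ in the second. Passing from $\mu_0$ to $\mu_1$ adds independent, symmetric and nondegenerate noise to this difference. This strictly increases the integral of the convex function $(X_{02}-X_{01}-X_{12})_+$, because its argument is zero with positive mass. The two values of $D$ therefore differ by $c'\theta^2+O(\theta^3)$ with $c'>0$. For small $\theta$, this is a contradiction. ∎
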